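\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,float,xspace}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\MIS}{{\sf Independent Set}\xspace}
\newcommand{\Search}{\mathtt{Search}}
\newcommand{\E}{\mathbb{E}}

\title{Exponential-time Approximation of Independent Set\\ via Random Pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansal, Chalermsook, Laekhanukit, Nanongkai and Nederlof proved that maximum independent set can be $r$-approximated in randomized time $O^*(\exp(\tilde O(n/(r\log^2 r)+r\log^2 r)))$. Their proof invokes an algorithm for bounded-degree graphs that rests on a semidefinite hierarchy and on a coloring theorem of Johansson. We give a short combinatorial proof that uses no outside result. It yields two slightly stronger statements:
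\begin{enumerate}
\item a randomized $r$-approximation in $O^*(\exp(\tilde O(n/(r\log^2 r))))$ time, and
\item a deterministic $r$-approximation in $O^*(\exp(\tilde O(n/(r\log^2 r)+\log^2 r)))$ time.
\end{enumerate}
(Here $\tilde O$ hides powers of $\log\log r$, and $O^*$ hides powers of $n$.) The second statement answers a question of those authors. The new ingredient is a recursion on the stars formed by the random greedy algorithm. It is analyzed by one symmetry and Markov's inequality, and it covers exactly the range in which Feige's subgraph removal argument is too slow.
\end{abstract}

\section{Introduction}

\MIS is hard both to solve exactly and to approximate in polynomial time. It is therefore natural to fix a ratio $r$ and ask how much time is needed to achieve it. The baseline is $O^*(\exp(n/r))$: cut the vertex set into $r$ equal parts and solve each part by exhaustive search (see~\cite{BEP11,CKPW08}). Under the Exponential Time Hypothesis, time $\exp(n^{1-o(1)}/r^{1+o(1)})$ is necessary~\cite{CLN13}.

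Bansal, Chalermsook, Laekhanukit, Nanongkai and Nederlof~\cite[Theorem~1]{BCLNN} showed that the baseline can be beaten. They gave a randomized algorithm that finds an $r$-approximation with constant probability in time
\begin{equation}\label{eq:old}
O^*\bigl(\exp\bigl(\tilde O\bigl(n/(r\log^2 r)+r\log^2 r\bigr)\bigr)\bigr).
\end{equation}
Their algorithm branches at random until the maximum degree is $d\approx r\log^2 r$, and then calls the $\tilde O(d/\log^2 d)$-approximation of Bansal, Gupta and Guruganesh~\cite{BGG15}. The branching is simple, but the whole factor $\log^2 r$ comes from the subroutine. That subroutine solves a $d$-level semidefinite Sherali--Adams relaxation, applies Halperin's rounding~\cite{Halperin02} to the vertices of large value, and treats the others with Johansson's theorem on locally colorable graphs, proved by the nibble method and the Local Lemma.

In this paper we show that none of this machinery is needed, and that the degree need not be reduced at all.

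\subsection*{Our Results.}

We prove~\eqref{eq:old} without its second term.

\begin{theorem}\label{thm:main}
Given an $n$-vertex graph $G$ and a positive integer $r$, a randomized algorithm finds an independent set of size at least $\alpha(G)/r$ with probability at least $1/2$. Its worst-case running time is
\[
O^*\left(\exp\left(O\left(\frac{n\,(\log\log r)^3}{r\log^2 r}\right)\right)\right).
\]
\end{theorem}

Let $I$ be a maximum independent set, write $|I|=n/k$, and let $m\approx|I|/r$ be the size we are looking for. If $k>\log^3 r$, we can afford to try all sets of size $m$. An argument of Feige~\cite{Feige04} remains fast enough until $k$ drops to about $\log r/\log\log r$. Both methods already appear in~\cite[Appendix~A]{BCLNN}, where they save one factor of $\log r$. What was missing is an elementary algorithm for smaller $k$.

Ours starts from the random greedy algorithm, which repeatedly picks a random \emph{pivot} and removes it together with its remaining neighbors. If it picks $m$ pivots, we are done. Otherwise it has cut the graph into fewer than $m$ stars. By symmetry, the stars centered in $I$ contain $|I|$ vertices in expectation, and none of their leaves is in $I$. Discarding these leaves would thus lower $k$ by about one. Guessing which pivots are in $I$ costs $\exp(m)$, which is too much. So we divide the stars into $q\approx\log^2 r$ groups and recurse on each group separately, guessing only among its $m/q$ pivots. After $O(k)$ levels there would be nothing left to discard, so some call must find $m$ pivots. The time is $\exp(O(km/q))=\exp(O(n/(r\log^2 r)))$, and the argument works as long as $q^{O(k)}\le r$.

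It was asked in~\cite{BCLNN} whether the bound~\eqref{eq:old} can be reached without randomness. Since we use randomness only to pick pivots, a short additional argument shows that it can.

\begin{theorem}\label{thm:det}
Given $G$ and $r$ as above, a deterministic algorithm finds an independent set of size at least $\alpha(G)/r$ in time $O^*(\exp(\tilde O(n/(r\log^2 r)+\log^2 r)))$.
\end{theorem}

\paragraph{Further related results}
Our division into three ranges of $k$ follows Feige's polynomial-time algorithm~\cite{Feige04}. For small $k$ he uses the Ramsey-type algorithm of Boppana and Halld\'orsson~\cite{BH92}. Its idea of making progress by passing to a neighborhood goes back to Erd\H{o}s and Szekeres~\cite{ES35} and, for coloring, to Wigderson~\cite{Wigderson83}. Our recursion can be viewed as a version of that idea that passes to many neighborhoods at once. The random partition into stars is the pivot algorithm of Ailon, Charikar and Newman~\cite{ACN08} for correlation clustering, whose analysis also exploits the symmetry of the pivot choice.

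Dhawan~\cite{Dhawan26} and Davies~\cite{Davies26} recently gave new constructions of independent sets in locally colorable graphs. These bear on the last step of~\cite{BGG15}, but not on its use of the hierarchy or of semidefinite rounding. Lovett~\cite{Lovett26} used the Lasserre hierarchy to obtain the ratio $n/\exp(\Omega(\log^{1/3}n))$ in quasi-polynomial time. This is much faster than Theorem~\ref{thm:main} for that ratio, but concerns only $r=n^{1-o(1)}$.

\section{Preliminaries}

The input is a graph $G=(V,E)$ with $n\ge1$ vertices. We write $\alpha(G)$ for the largest size of an independent set and $G[U]$ for the subgraph induced by $U$. For $S\subseteq V$, the set $N(S)$ consists of the vertices with a neighbor in $S$, and $N[S]=S\cup N(S)$. We abbreviate $N[\{v\}]$ to $N[v]$. Logarithms are binary and $\exp(x)=2^x$. The notation $O^*$ hides factors polynomial in $n$, and $\tilde O$ hides factors polynomial in $\log\log r$. We use the estimate $\binom{a}{b}\le(ea/b)^b$.

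For $r$ below an absolute constant, all our time bounds are to be read as $\exp(O(n))$, which exhaustive search achieves. For $r>n$, a single vertex is an $r$-approximation. We therefore assume that $r$ is sufficiently large and that $r\le n$.

\section{Faster Approximation via Random Pivots and Subgraph Removal}

\subsection{Random Pivots}\label{sec:pivots}

We begin with the main lemma, which handles graphs with a very large independent set.

\begin{lemma}\label{lem:pivot}
Let $k,m\ge1$ and $q\ge2$ be integers with $2m\,q^{4k}\le n/k$. There is a randomized algorithm with running time $O^*(\exp(4km/q))$ that, if $\alpha(G)\ge n/k$, finds an independent set of size at least $m$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Run $\Search(V,1)$ from Figure~\ref{alg:search}, and output any set that is reported.

\begin{figure}[H]
\begin{framed}
\noindent\textbf{Algorithm} $\Search(U,h)$
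\begin{algorithmic}[1]
\STATE $P\gets\emptyset$ and $R\gets U$. \label{lin:init}
\WHILE{$R\ne\emptyset$}
  \STATE Pick $v\in R$ uniformly at random and add it to $P$.
  \STATE Set $\pi(u)\gets v$ for every $u\in R\cap N[v]$, and remove these vertices from $R$. \label{lin:star}
\ENDWHILE
\IF{$|P|\ge m$} \label{lin:test}
  \STATE Report $P$.
\ELSIF{$h<4k$}
  \STATE Split $P$ into (possibly empty) groups $P_1,\dots,P_q$ of size at most $\lceil m/q\rceil$.
  \FOR{every $i\in\{1,\dots,q\}$ and every $S\subseteq P_i$}
    \STATE Call $\Search(\pi^{-1}(P_i)\setminus N(S),\,h+1)$. \label{lin:call}
  \ENDFOR
\ENDIF
\end{algorithmic}
\end{framed}
\caption{Recursion on groups of stars. The set $P$ of pivots is independent, and $\pi^{-1}(v)$ is the star centered at the pivot $v$.}
\label{alg:search}
\end{figure}

First consider the running time. The recursion has at most $4k$ levels, and a call has at most $q\exp(\lceil m/q\rceil)\le q^2\exp(m/q)$ children. Hence the number of calls is at most $q^{8k}\exp(4km/q)\le n^2\exp(4km/q)$, and the time per call is polynomial.

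For the success probability, fix an independent set $I$ with $|I|\ge n/k$. We declare the initial call \emph{correct}, and a child of a correct call correct if it was made with $S=I\cap P_i$. For a correct call on the set $U$, let
\[
A=(I\cap U)\setminus P
\qquad\text{and}\qquad
D=\{u\in U\setminus I:\ \pi(u)\in I\}.
\]

\emph{Given $U$, the sets $A$ and $D$ have the same expected size.} For distinct $u,v\in U$ we have
\begin{equation}\label{eq:sym}
\Pr[\pi(u)=v]=\Pr[\pi(v)=u].
\end{equation}
Indeed, both sides are zero unless $u$ and $v$ are adjacent. If they are adjacent, the two events say that $v$, respectively $u$, is picked in an iteration that starts with both vertices in $R$. In any such iteration these two picks are equally likely. Now sum~\eqref{eq:sym} over $u\in U\setminus I$ and $v\in I\cap U$. The left side gives $\E|D|$. The right side gives the expected number of $v\in I\cap U$ with $\pi(v)\notin I$. These are exactly the vertices of $A$, because $\pi(v)=v$ for a pivot and $\pi(v)$ is a neighbor of $v$ otherwise.

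\emph{The sets $D$ of different correct calls are disjoint.} The correct children of a correct call receive pairwise disjoint subsets of $U$. These subsets avoid $D$, since a vertex $u\in D\cap\pi^{-1}(P_i)$ is adjacent to $\pi(u)\in I\cap P_i=S$. Thus a vertex of $D$ occurs in no correct descendant of the call, while two correct calls neither of which descends from the other share no vertex.

Index the possible correct calls by their sequences of group numbers $i$, and put $A=D=\emptyset$ for a call that is not made. Every call uses fresh randomness, so the two facts above and linearity of expectation give
\begin{equation}\label{eq:sum}
\E\Bigl[\sum|A|\Bigr]=\E\Bigl[\sum|D|\Bigr]\le n,
\end{equation}
where the sums range over the correct calls.

\emph{If nothing is reported, then $\sum|A|\ge2n$.} In this case every correct call above the last level has $q$ correct children. Together they receive all of $I\cap U$, as $N(S)\cap I=\emptyset$ for $S\subseteq I$. So on each of the $4k$ levels, the sets $U$ of the correct calls cover $I$. A level has at most $q^{4k}$ correct calls, each with fewer than $m$ pivots. It therefore contributes at least $|I|-mq^{4k}\ge n/(2k)$ to $\sum|A|$.

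By~\eqref{eq:sum} and Markov's inequality, the probability that nothing is reported is at most $1/2$.
\end{proof}

\subsection{Subgraph Removal}

The second lemma and its proof are due to Feige~\cite{Feige04}, up to the choice of parameters. We include the proof in full.

\begin{lemma}\label{lem:feige}
Let $k,t,\ell\ge1$ be integers with $2t\,(4k)^\ell\le n/k$. There is a deterministic algorithm with running time $O^*((4ek)^t)$ that, if $\alpha(G)\ge n/k$, finds an independent set of size $\ell t$.
\end{lemma}

\begin{proof}
The algorithm maintains a set $W$, initially $V$, and gives up if $|W|<n/(2k)$. A \emph{phase} sets $U\gets W$ and $J\gets\emptyset$, and repeats the following step $\ell$ times.
\begin{quote}
Split $U$ into blocks of between $2kt$ and $4kt$ vertices. Search the $t$-element subsets of the blocks for an independent set $S$ with $|U\setminus N[S]|\ge|U|/(4k)$. If there is one, set $J\gets J\cup S$ and $U\gets U\setminus N[S]$. If there is none, delete $U$ from $W$ and begin a new phase.
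\end{quote}
A phase starts with $|U|\ge n/(2k)\ge t(4k)^\ell$. Hence $|U|\ge4kt$ at the start of each step, and the blocks exist. If a phase completes all $\ell$ steps, we output $J$, which is independent and has size $\ell t$. Every other phase shrinks $W$, so there are at most $n$ phases. Each has at most $\ell\le\log n$ steps, and a step examines at most $n\binom{4kt}{t}\le n(4ek)^t$ sets. This gives the running time.

It remains to show that the algorithm does not give up when $G$ has an independent set $I$ with $|I|\ge n/k$. Consider a step in which $|I\cap U|\ge|U|/(2k)$. By averaging, some block contains $t$ vertices of $I$. They form an independent set $S$ with
\[
|U\setminus N[S]|\ \ge\ |I\cap U|-t\ \ge\ |U|/(4k),
\]
so the search succeeds. Consequently every deleted set $U$ has $|I\cap U|<|U|/(2k)$. The deleted sets are disjoint, so together they contain at most $n/(2k)$ vertices of $I$. Thus $|W|\ge n/(2k)$ at all times.
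\end{proof}

\subsection{Combining the Two Lemmas}\label{sec:combine}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L=\log r$. For each $k\in\{1,\dots,n\}$ we look for an independent set of size $m=\lceil2n/(kr)\rceil$, and we return the largest set found. The value $k=\lceil n/\alpha(G)\rceil$ satisfies $n/k\le\alpha(G)\le2n/k$, and hence $m\ge\alpha(G)/r$. It therefore suffices to meet the time bound for every $k$, and to succeed with probability at least $1/2$ when $\alpha(G)\ge n/k$.

If $m=1$, any vertex will do. Otherwise $m\le4n/(kr)$, which for $r\ge64$ implies
\begin{equation}\label{eq:room}
2m\sqrt r\le n/k.
\end{equation}

\emph{Case 1: $k\le L/(24\log L)$.} Let $q=\lceil L^2\rceil$. Then $q^{4k}\le L^{12k}\le\sqrt r$, so Lemma~\ref{lem:pivot} applies by~\eqref{eq:room}. The exponent in its running time is $4km/q\le16n/(rL^2)$.

\emph{Case 2: $L/(24\log L)<k\le L^3$.} Let $\ell=\lfloor L/(8\log L)\rfloor$ and $t=\lceil m/\ell\rceil\le m$. Then $(4k)^\ell\le L^{4\ell}\le\sqrt r$, so Lemma~\ref{lem:feige} applies by~\eqref{eq:room}, and $\ell t\ge m$. The exponent is
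\[
t\log(4ek)=O\left(\Bigl(\frac{n\log L}{krL}+1\Bigr)\log L\right)=O\left(\frac{n\log^3L}{rL^2}+\log L\right).
\]
The last term contributes only a factor polynomial in $n$.

\emph{Case 3: $k>L^3$.} Try all $\binom nm\le(ekr)^m$ sets of size $m$. If $\alpha(G)\ge n/k$, then one of them is independent by~\eqref{eq:room}. Since $\log(ekr)/k$ decreases in $k$, the exponent is
\[
m\log(ekr)\le\frac{4n}{r}\cdot\frac{\log(eL^3r)}{L^3}=O\left(\frac{n}{rL^2}\right).\qedhere
\]
\end{proof}

\paragraph{A deterministic algorithm:}
Only Case~1 is randomized. In Appendix~\ref{app:det} we replace the random pivots by a list of polynomially many deterministic choices, which proves Theorem~\ref{thm:det}.

\section{Further Research}

Can the factor $\log^2 r$ be increased? For $r\approx n(\log\log n)^3/\log^3n$, the algorithm of Theorem~\ref{thm:main} runs in polynomial time, and this ratio is within a factor $O(\log\log n)$ of Feige's~\cite{Feige04}. A factor $\log^{2+\varepsilon}r$ valid for all $r\le n$ would therefore improve on his algorithm. This obstacle disappears if we allow an additive term in the exponent, as in~\eqref{eq:old}. In view of~\cite{Lovett26}, one may then ask whether a factor larger than every power of $\log r$ is possible. A smaller question is whether the additive term in Theorem~\ref{thm:det} can be removed.

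\appendix

\section{Choosing the Pivots Deterministically}\label{app:det}

A \emph{run} on $U$ is an execution of Lines~\ref{lin:init}--\ref{lin:star} of Figure~\ref{alg:search} with arbitrary choices of pivots. For a run, let $s(v)=|\pi^{-1}(v)|$, which is zero if $v$ is not a pivot. The next lemma takes the place of~\eqref{eq:sym}. Its proof is the standard argument behind Blackwell's approachability theorem~\cite{Blackwell56} and the perceptron algorithm.

\begin{lemma}\label{lem:runs}
Given $U\subseteq V$, one can compute in polynomial time a list of $M=n^3+1$ runs on $U$ such that, for every $X\subseteq U$, some run in the list has $\sum_{v\in X}s(v)\ge|X|$.
\end{lemma}

\begin{proof}
Associate with a run the vector $x\in\mathbb Z^U$ given by $x_v=s(v)-1$. Since $\sum_v s(v)=|U|$, we have $\|x\|^2=\sum_v s(v)^2-|U|\le n^2$.

Build the runs one at a time, and let $z$ be the sum of the vectors of those built so far. In the next run, always pick a vertex $v\in R$ with the least $z_v$. Every $u$ is still in $R$ when $\pi(u)$ is picked, so the vector $x$ of this run satisfies
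\[
\langle z,x\rangle=\sum_{u\in U}\bigl(z_{\pi(u)}-z_u\bigr)\le0.
\]
Hence $\|z+x\|^2\le\|z\|^2+n^2$, and at the end $\|z\|^2\le Mn^2$.

Suppose that some $X$ has $\sum_{v\in X}x_v\le-1$ in all $M$ runs. By Cauchy--Schwarz,
\[
M\le\Bigl|\sum_{v\in X}z_v\Bigr|\le\sqrt n\,\|z\|\le\sqrt{Mn^3},
\]
which contradicts $M>n^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Modify $\Search$ so that it executes Lines~\ref{lin:test}--\ref{lin:call} once for each run in the list of Lemma~\ref{lem:runs}. With the notation of Section~\ref{sec:pivots}, every run satisfies
\[
\sum_{v\in I\cap U}s(v)=|D|+|I\cap P|
\qquad\text{and}\qquad
|I\cap U|=|A|+|I\cap P|.
\]
Taking $X=I\cap U$, we see that some run in the list has $|D|\ge|A|$. Fix one such run in each correct call, and use it to define the sets $A$ and $D$ and the correct children. If nothing were reported, the proof of Lemma~\ref{lem:pivot} would give $2n\le\sum|A|\le\sum|D|\le n$. So the modified algorithm always succeeds when $\alpha(G)\ge n/k$.

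The modification multiplies the bound on the number of calls by $M^{4k}$. In Case~1 of Section~\ref{sec:combine} we have $k\le L$, so the exponent grows by $O(L\log n)$. If $n\le r^3$, this is $O(L^2)$. If $n>r^3$, it is $O(\log^2n)=O(n^{2/3}/\log^2n)=O(n/(rL^2))$. Cases~2 and~3 are unchanged.
\end{proof}

\end{document}
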